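\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bg}{\bar{g}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the mass formula]{A short proof of the mass formula for \\ four-dimensional Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blowing up a closed, positive Einstein four-manifold by the Green's function $G$ of its conformal laplacian produces an asymptotically flat metric. Gursky and Malchiodi expressed the ADM mass of this metric as a volume deficit plus two non-negative integrals. We prove their formula by applying the divergence theorem once, on the original manifold, to an explicit vector field built from $\log G$. Neither a refined expansion of $G$ nor elliptic theory on the asymptotically flat end is needed. Their mass--volume inequality follows in a few more lines.
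\end{abstract}

\maketitle

\section{Introduction and Statement of Main results}

Several of the known restrictions on positive Einstein metrics in dimension four take the form of gap theorems. When $Ric(\bg) = 3\bg$, Bishop's inequality bounds the volume by $\frac{8}{3}\pi^2$, the volume of the unit sphere. Gursky \cite{Gur} showed that a non-round metric of this kind on $S^4$ has less than a third of that volume, and the constant was later improved by Akutagawa--Endo--Seshadri \cite{AES}. In \cite{GM}, Gursky and Malchiodi obtained gap theorems for a different invariant, the mass of a conformal blow-up, and in \cite{GM2} they applied these to metrics of positive sectional curvature. The gap theorems for the mass rest on an integral formula, and our purpose is to give a simpler proof of that formula.

Throughout, $(M^4,\bg)$ is closed and connected with $Ric(\bg) = 3\bg$, and $\overline{V}$ is its volume. We do not assume that $M$ is orientable. The conformal laplacian is $L = \Delta_{\bg} - 2$. Given $p \in M$, write $r$ for the distance to $p$, and let $G > 0$ be the solution of
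\begin{align*}
L G = - 4\pi^2 \delta_p,
\end{align*}
so that $G \sim r^{-2}$ at $p$. On $\widehat{M} = M \setminus \{p\}$ the metric $g = G^2 \bg$ is scalar-flat and asymptotically flat of order two. Its ADM mass is
\begin{align} \label{ADM}
m(g) = \lim_{\rho \to \infty} \frac{1}{2\pi^2} \oint_{|x| = \rho} \left( \partial_i g_{ij} - \partial_j g_{ii} \right) \frac{x^j}{|x|} \, dS,
\end{align}
with repeated indices summed. The limit is the same in every asymptotically flat chart \cite{Bartnik}.

\begin{theorem}[{\cite[Theorem 1.1]{GM}}] \label{Thm1}
Set $F = G^{-1}\left( 1 + |\nabla_g G|_g^2 \right) - 4$, and let $\mathring{\nabla}^2_g$ be the trace-free Hessian of $g$. Then
\begin{align} \label{MV}
16 \pi^2 m(g) = 6 \left( \frac{8}{3} \pi^2 - \overline{V} \right) + 2 \int_{\widehat{M}} |\mathring{\nabla}_g^2 G|_g^2 \, \frac{|\nabla_g G|_g^2}{G^2} \, dv_g + \int_{\widehat{M}} |\nabla_g F|_g^2 \, dv_g.
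\end{align}
\end{theorem}

The gap theorems for the mass in \cite{GM} come from combining \cite{Gur} with the following consequence of (\ref{MV}), which we also prove.

\begin{theorem}[{\cite[Theorem 1.2]{GM}}] \label{Thm2}
In the same setting,
\begin{align} \label{gap}
8 \pi^2 m(g) \, \overline{V} \geq 12 \left( \frac{8}{3} \pi^2 - \overline{V} \right) \left[ \frac{2}{3} \pi^2 + \left( \frac{8}{3} \pi^2 - \overline{V} \right) \right].
\end{align}
\end{theorem}

The only earlier proof of Theorem \ref{Thm1} that we know is the one in \cite{GM}. It works with the metric $g$, for which $G$ solves a nonlinear equation, and starts from an expansion of $G$ due to Viaclovsky \cite{V}. Its longest step gains a second derivative on the remainder in that expansion. To do so, the metric, its inverse and its Christoffel symbols are expanded one order beyond the mass term, an approximate solution is constructed, and elliptic theory in weighted H\"older spaces is applied. Then $\Delta_g F$ is computed from the Schouten tensor and the Bianchi identity, and (\ref{MV}) is assembled from four integrations by parts.

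We work with $\bg$ instead. If $\phi = \log G$ and $s = |\nabla \phi|_{\bg}^2$, Bochner's formula shows that the divergence of
\begin{align} \label{Xdef}
X = s \nabla s - \left( (1+s)^2 + 2 \right) \nabla \phi
\end{align}
is the sum of the two integrands in (\ref{MV}), written in terms of $\bg$, minus the constant $6$. The flux of $X$ into $p$ is $16\pi^2 (m(g) - 1)$, and this is the theorem. The flux involves only the constant term in the expansion of $G$. Since the equation $LG = 0$ is linear, the required bound on the remainder is an ordinary interior estimate, and the longest step of \cite{GM} disappears.

Several ingredients are due to others. Proposition \ref{GProp} is Viaclovsky's \cite[Propositions 2.1 and 2.2]{V}, apart from the form of the remainder; we include a complete proof. Applying Bochner's formula to the logarithm of a positive solution goes back to Cheng--Yau \cite{CY}, and sharp identities of this type for Green's functions to Colding \cite{Colding}. Lemma \ref{Bochner} is the four-dimensional Einstein case of an identity of Manea \cite[(1.7)]{Manea}, and is conformally equivalent to \cite[Proposition 3.1(i)]{GM}. Manea, and later Kim--Park \cite{KP}, also work on the compact manifold, where they obtain gradient and volume estimates; for the mass, Kim--Park quote (\ref{MV}). Finally, $X$ can be recognized, after the conformal change, as a linear combination of the four fields integrated in \cite{GM}. Their proof passes through the singular pieces one at a time, whereas the divergence of the combination can be computed directly in three lines.

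\subsection{Organization of the paper}
Section \ref{SecG} treats the expansion of $G$ and its relation to the mass. The divergence of $X$ is computed in Section \ref{SecDiv}. Theorems \ref{Thm1} and \ref{Thm2} are proved in Sections \ref{SecThm1} and \ref{SecThm2}.

\section{The Green's function} \label{SecG}

\noindent {\bf Note:} Norms, derivatives and volume forms without a subscript always refer to the Einstein metric $\bg$. This is the reverse of the convention in \cite{GM}. We write $f = O_k(r^{\beta})$ if $|\nabla^j f| \leq C r^{\beta - j}$ near $p$ for $0 \leq j \leq k$.

\begin{proposition} \label{GProp}
There is a constant $A$ such that
\begin{align} \label{Gexp}
G = r^{-2} + A + O_2(r).
\end{align}
The metric $g$ is asymptotically flat of order two, and $m(g) = 12A - 1$.
\end{proposition}

\begin{proof}
In normal coordinates $\{z^i\}$ at $p$ we have the classical expansions (see \cite[Section 5]{LP})
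\begin{align*}
\bg_{ij} &= \delta_{ij} + k_{ij} + O_2(r^3), \qquad k_{ij} = -\tfrac{1}{3} \bar{R}_{iajb}(p) z^a z^b, \\
J := \log \sqrt{\det \bg_{ij}} &= -\tfrac{1}{6} \bar{R}_{ab}(p) z^a z^b - \tfrac{1}{12} \nabla_c \bar{R}_{ab}(p) z^a z^b z^c + O(r^4).
\end{align*}
The Einstein condition gives $J = -\frac{1}{2} r^2 + O(r^4)$. Since $\Delta r = 3/r + \partial_r J$, away from $p$ we have
\begin{align*}
q := L(r^{-2}) = -2 r^{-4} \left( r \partial_r J + r^2 \right).
\end{align*}
The expression in parentheses is smooth in $z$ and is $O(r^4)$, so $q = O_1(1)$.

As distributions near $p$, $L(r^{-2}) = q - 4\pi^2 \delta_p$. Hence $h = G - r^{-2}$ solves $Lh = -q$ across $p$. Because $q$ is bounded, $h \in W^{2,5}_{loc} \subset C^1$ by elliptic regularity \cite[Chapter 9]{GT}. Put $A = h(p)$, so that $h - A = O_1(r)$ and $\Delta h = 2h - q = O_1(1)$. The interior Schauder estimate \cite[Theorem 6.2]{GT} on the ball $B$ of radius $r/2$ about a point at distance $r$ from $p$ gives, at that point,
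\begin{align*}
|\nabla^2 h| \leq C \Big( r^{-2} \sup_B |h - A| + \sup_B |\Delta h| + r \sup_B |\nabla \Delta h| \Big) \leq C r^{-1}.
\end{align*}
This proves (\ref{Gexp}).

Now let $x = z/|z|^2$. The Jacobian $\partial z / \partial x$ is $r^2$ times the reflection in $z^{\perp}$. By the Gauss lemma the symmetric matrix $(\bg_{ij}(z))$ fixes $z$, so it commutes with this reflection. The components of $g$ in the coordinates $x$ are therefore
\begin{align*}
g_{ij} = (r^2 G)^2 \, \bg_{ij}(z) = \delta_{ij} + \sigma_{ij} + e_{ij}, \qquad \sigma_{ij} = 2A |x|^{-2} \delta_{ij} + k_{ij},
\end{align*}
where $\partial_x^{\ell} e_{ij} = O(|x|^{-3-\ell})$ for $\ell \leq 2$. As $\sigma$ is homogeneous of degree $-2$ in $x$, the metric is asymptotically flat of order two. From $k_{ij} x^j = 0$ and $k_{ii} = -|x|^{-2}$ we get $\sigma_{ij} x^j = 2A x^i |x|^{-2}$ and $\sigma_{ii} = (8A - 1)|x|^{-2}$. Thus
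\begin{align*}
x^j \left( \partial_i \sigma_{ij} - \partial_j \sigma_{ii} \right) = \partial_i ( \sigma_{ij} x^j ) - \sigma_{ii} + 2 \sigma_{ii} = (12A - 1) |x|^{-2}.
\end{align*}
The term $e_{ij}$ contributes nothing to the limit (\ref{ADM}), so $m(g) = 12A - 1$.
\end{proof}

\section{A divergence identity} \label{SecDiv}

On $\widehat{M}$ let $\phi = \log G$ and $s = |\nabla \phi|^2$. The equation $\Delta G = 2G$ becomes
\begin{align} \label{Dphi}
\Delta \phi = 2 - s.
\end{align}
Define
\begin{align*}
S = \nabla^2 \phi - d\phi \otimes d\phi, \qquad Z = \nabla s - (1+s) \nabla \phi,
\end{align*}
and let $E$ be the trace-free part of $S$. By (\ref{Dphi}), $\tr S = 2(1-s)$.

\begin{lemma} \label{Bochner}
On $\widehat{M}$ we have $\Delta s = 2|E|^2 + 2(1+s)$.
\end{lemma}

\begin{proof}
By (\ref{Dphi}), $\langle \nabla \Delta \phi, \nabla \phi \rangle = -2 \nabla^2 \phi (\nabla \phi, \nabla \phi)$. Bochner's formula then reads
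\begin{align*}
\tfrac{1}{2} \Delta s = |\nabla^2 \phi|^2 - 2 \nabla^2 \phi(\nabla \phi, \nabla \phi) + 3s = |S|^2 - s^2 + 3s.
\end{align*}
Now substitute $|S|^2 = |E|^2 + (1-s)^2$.
\end{proof}

\begin{proposition} \label{DivProp}
The vector field $X$ in (\ref{Xdef}) satisfies
\begin{align} \label{divX}
\Div X = 2 s |E|^2 + |Z|^2 - 6.
\end{align}
\end{proposition}

\begin{proof}
We complete the square in $\nabla s$, and use (\ref{Dphi}) and Lemma \ref{Bochner}:
\begin{align*}
\Div X &= |\nabla s|^2 - 2(1+s) \langle \nabla s, \nabla \phi \rangle + s \Delta s - \left( (1+s)^2 + 2 \right) \Delta \phi \\
&= |Z|^2 - s(1+s)^2 + 2s|E|^2 + 2s(1+s) - \left( (1+s)^2 + 2 \right)(2 - s) \\
&= |Z|^2 + 2s|E|^2 - 6. \qedhere
\end{align*}
\end{proof}

The computation also explains the choice of $X$. Its first term brings in $s\Delta s$, the coefficient $(1+s)^2$ supplies the cross term of $|Z|^2$, and the added $2$ makes the leftover polynomial in $s$ constant.

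\section{The proof of Theorem \ref{Thm1}} \label{SecThm1}

\begin{proof}
We first write the integrands of (\ref{MV}) in terms of $\bg$. Since $g = e^{2\phi} \bg$, we have $dv_g = G^4 dv$ and $|\nabla_g G|_g^2 = s$. Hence $F = (1+s)/G - 4$ and $G \nabla F = Z$. The transformation law for the Hessian gives
\begin{align*}
\nabla_g^2 G = \nabla^2 G - 2 G \, d\phi \otimes d\phi + G s \, \bg = G \left( S + s \bg \right),
\end{align*}
so $\mathring{\nabla}^2_g G = G E$. Consequently
\begin{align} \label{dictionary}
|\mathring{\nabla}_g^2 G|_g^2 \, \frac{|\nabla_g G|_g^2}{G^2} \, dv_g = s |E|^2 \, dv, \qquad |\nabla_g F|_g^2 \, dv_g = |Z|^2 \, dv.
\end{align}

Next we find the flux of $X$. By (\ref{Gexp}), $\phi = -2 \log r + A r^2 + O_2(r^3)$. Since $|\nabla r| = 1$,
\begin{align} \label{asymp}
\partial_r \phi = -2r^{-1} + 2Ar + O(r^2), \qquad s = 4 r^{-2} - 8A + O_1(r).
\end{align}
Using $m(g) = 12A - 1$, we obtain
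\begin{align*}
\langle Z, \partial_r \rangle &= -8 r^{-3} - \left( 4r^{-2} + 1 - 8A \right) \left( -2r^{-1} + 2Ar \right) + O(1) \\
&= -2 m(g) \, r^{-1} + O(1).
\end{align*}
As $X = sZ - (s+3) \nabla \phi$, it follows that
\begin{align*}
\langle X, \partial_r \rangle = -8 \left( m(g) - 1 \right) r^{-3} + O(r^{-2}).
\end{align*}

Integrate (\ref{divX}) over $M_{\epsilon} = \{ r \geq \epsilon \}$. The boundary has outward normal $-\partial_r$ and area $2\pi^2 \epsilon^3 (1 + o(1))$, so
\begin{align*}
\int_{M_{\epsilon}} \left( 2s|E|^2 + |Z|^2 - 6 \right) dv = 16 \pi^2 \left( m(g) - 1 \right) + o(1).
\end{align*}
Let $\epsilon \to 0$. By monotone convergence $s|E|^2$ and $|Z|^2$ are integrable, and
\begin{align} \label{MVbar}
16 \pi^2 m(g) = 16\pi^2 - 6 \overline{V} + \int_{\widehat{M}} \left( 2s|E|^2 + |Z|^2 \right) dv.
\end{align}
In view of (\ref{dictionary}), this is (\ref{MV}).
\end{proof}

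\section{The proof of Theorem \ref{Thm2}} \label{SecThm2}

The two inequalities used here are the same as in \cite[Section 5]{GM}.

\begin{proof}
Put $D = \frac{8}{3}\pi^2 - \overline{V}$. Since $E = S - \frac{1}{2}(1-s)\bg$, we have $Z = 2E(\nabla \phi)$. If $\lambda$ is an eigenvalue of $E$, the other three sum to $-\lambda$, so $|E|^2 \geq \frac{4}{3}\lambda^2$. Therefore $|Z|^2 \leq 3s|E|^2$, and (\ref{MVbar}) gives
\begin{align} \label{kato}
16 \pi^2 m(g) \geq 6D + \frac{5}{3} \int_{\widehat{M}} |Z|^2 \, dv.
\end{align}

By (\ref{Dphi}),
\begin{align*}
\Div (\nabla \phi) = 2 - s, \qquad \Div \left( (s+3) \nabla \phi \right) = \langle Z, \nabla \phi \rangle + 6.
\end{align*}
By (\ref{asymp}), the outward fluxes of these two fields through $\partial M_{\epsilon}$ tend to $0$ and $16\pi^2$ respectively. Hence
\begin{align*}
\int_{\widehat{M}} |\nabla \phi|^2 \, dv = 2\overline{V}, \qquad \int_{\widehat{M}} \langle Z, \nabla \phi \rangle \, dv = 6D,
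\end{align*}
and the Cauchy--Schwarz inequality yields $\int |Z|^2 \, dv \geq 18 D^2 / \overline{V}$. Inserting this into (\ref{kato}) and multiplying by $\overline{V}/2$, we conclude that
\begin{align*}
8\pi^2 m(g) \, \overline{V} \geq 3D \left( \overline{V} + 5D \right) = 12 D \left( \tfrac{2}{3}\pi^2 + D \right),
\end{align*}
which is (\ref{gap}).
\end{proof}

\begin{remark}
The constants can be checked on $S^4$, $\mathbb{CP}^2$ and $\mathbb{RP}^4$, whose volumes are $\frac{8}{3}\pi^2$, $2\pi^2$ and $\frac{4}{3}\pi^2$. On these spaces $G = c/\sin^2(\sqrt{c}\, r)$ with $c = \frac{1}{4}, \frac{1}{2}, 1$, so $m = m(g) = 0, 1, 3$. In each case $s = 4G - 1 - m$, $Z = m \nabla \phi$ and $|E|^2 = m$. Formula (\ref{MVbar}) becomes
\begin{align*}
16\pi^2 m = 16\pi^2 + (2m^2 + 4m - 6)\overline{V},
\end{align*}
which holds for all three. On $\mathbb{RP}^4$ both sides of (\ref{gap}) equal $32\pi^4$. So when non-orientable manifolds are allowed, the round sphere is not the only case of equality in Theorem \ref{Thm2}.
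\end{remark}

\begin{thebibliography}{99}

\bibitem{AES} K. Akutagawa, H. Endo, H. Seshadri, A gap theorem for positive Einstein metrics on the four-sphere, {\em Math. Ann.} {\bf 373} (2019), 1329--1339.

\bibitem{Bartnik} R. Bartnik, The mass of an asymptotically flat manifold, {\em Comm. Pure Appl. Math.} {\bf 39} (1986), 661--693.

\bibitem{CY} S. Y. Cheng, S.-T. Yau, Differential equations on Riemannian manifolds and their geometric applications, {\em Comm. Pure Appl. Math.} {\bf 28} (1975), 333--354.

\bibitem{Colding} T. H. Colding, New monotonicity formulas for Ricci curvature and applications. I, {\em Acta Math.} {\bf 209} (2012), 229--263.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Gur} M. J. Gursky, Four-manifolds with $\delta W^{+}=0$ and Einstein constants of the sphere, {\em Math. Ann.} {\bf 318} (2000), 417--431.

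\bibitem{GM} M. J. Gursky, A. Malchiodi, Mass and volume of four-dimensional Einstein metrics, arXiv:2512.07257.

\bibitem{GM2} M. J. Gursky, A. Malchiodi, Einstein four-manifolds of positive sectional curvature and ADM mass, arXiv:2609.30803.

\bibitem{KP} J. Kim, J. Park, Rigidity and volume pinching for the sharp gradient estimate in positive Ricci curvature, arXiv:2609.03739.

\bibitem{LP} J. M. Lee, T. H. Parker, The Yamabe problem, {\em Bull. Amer. Math. Soc. (N.S.)} {\bf 17} (1987), 37--91.

\bibitem{Manea} C. Manea, Sharp gradient estimates and monotonicity in positive Ricci curvature, arXiv:2512.05467.

\bibitem{V} J. A. Viaclovsky, The mass of the product of spheres, {\em Comm. Math. Phys.} {\bf 335} (2015), 17--41.

\end{thebibliography}

\end{document}
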